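\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}

\title[Accesses and Virtual Basins of Newton Maps]
{Invariant Accesses of Newton Maps\\ Need Not Enclose Virtual Basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cbar}{\hat{\C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\remark}{\medskip\noindent{\sc Remark. }}

\begin{document}

\begin{abstract}
R\"uckert and Schleicher conjectured that for the Newton map of an
entire function, any two invariant accesses to infinity of an immediate
basin enclose the immediate basin of another root or a virtual immediate
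basin. We disprove this conjecture. More generally, we show that every
finite arrangement of invariant accesses and Baker domains that can be
drawn in the plane occurs for some entire function whose Newton map has
no further Baker domains.
\end{abstract}

\maketitle

\section{Introduction}

In order to find a root by Newton's method, one needs a starting point
in its basin of attraction. For a polynomial, such points can be found
far away from all roots, because every immediate basin has
\emph{accesses to $\infty$}. Hubbard, Schleicher and
Sutherland~\cite{HSS} base their choice of starting points on the
geometry of these accesses. The accesses also obey a combinatorial rule:
between any two that belong to the same root, there is a different root.

For entire functions, Mayer and Schleicher~\cite{MS} proved that
immediate basins are still simply connected and unbounded. They observed
that the rule can only survive if one also counts \emph{virtual
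immediate basins}, in which all orbits tend to $\infty$. R\"uckert and
Schleicher~\cite[Theorem~5.1]{RS} then proved the rule in this form
under a finiteness condition: the region between two invariant accesses
of an immediate basin contains another immediate basin or a virtual one,
provided that no point of $\Cbar$ has infinitely many preimages in this
region. In the introduction of \cite{RS}, they conjecture that this
condition is unnecessary.

Accesses and virtual basins have both been studied further. Buff and
R\"uckert~\cite{BR} have shown that every logarithmic singularity over
$0$ gives rise to a virtual immediate basin, and Bergweiler, Drasin and
Langley~\cite{BDL} have constructed Baker domains of Newton maps for
which $0$ is not an asymptotic value of the function. Bara\'nski,
Fagella, Jarque and Karpi\'nska have proved that all Fatou components of
Newton maps of entire functions are simply connected \cite{BFJK1}, and
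have described accesses in terms of the boundary dynamics of inner
functions \cite{BFJK2}.

In this note, we show that the conjecture is false: {\em for every
$n\ge 2$, there is an entire function with a single root whose immediate
basin has $n$ distinct invariant accesses to $\infty$, while the Newton
map has no virtual immediate basin at all}
(Corollary~\ref{CorConjecture}). In fact, no weaker rule of this kind
holds either: {\em every finite cyclic arrangement of invariant accesses
and Baker domains, in which the accesses of different roots are
unlinked, occurs for an entire function with no further roots and no
further Baker domains} (Theorem~\ref{ThmMain}).

We use approximation theory, as Eremenko and Lyubich~\cite{EL} first did
in this area. The main point is that an access is invariant only if
\emph{every} curve in it maps to a curve in the same access, so the
entire access has to be kept within the set on which the Newton map is
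under control. We achieve this by barriers that are attracted to a cycle
of period two. The idea of confining a Fatou component by points of a
different basin is known from work on wandering domains by Boc
Thaler~\cite{BT} and by Mart\'i-Pete, Rempe and Waterman~\cite{MRW}.
Unwanted virtual basins are then removed by a category argument.

We do not know whether all these arrangements can also be realized by
Newton maps whose only attracting periodic points are the roots.

\section{Invariant Accesses}
\label{SecAccesses}

For a non-constant entire function $f$, let $N_f=\mathrm{id}-f/f'$ be
its Newton map. The \emph{basin} of a root $\xi$ consists of the points
whose orbits converge to $\xi$, and the \emph{immediate basin} $U$ is
the component of the basin that contains $\xi$. We will use that $U$ is
simply connected \cite[Theorem~2.7]{MS}. We write $B_r(z)$ for the open
disk of radius $r$ around $z$. The following definition is that of
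\cite[Section~3.1]{RS}.

\begin{Definition}[Invariant access]
A \emph{curve to $\infty$} in $U$ is a continuous map
$\gamma\colon[0,1]\to\Cbar$ with $\gamma(0)=\xi$, $\gamma(1)=\infty$ and
$\gamma([0,1))\subset U$. An \emph{access} is a homotopy class of such
curves. It is \emph{invariant} if for each of its representatives
$\gamma$, the curve $N_f\circ\gamma$ also tends to $\infty$ and
represents the same access.
\end{Definition}

Different immediate basins are disjoint, so two accesses of one root
cannot alternate with two accesses of another root in the cyclic order
at $\infty$. This leads to the following notion.

\begin{Definition}[Pattern]
Let $n\ge 2$ and let $\Omega$ be the set of $n$-th roots of unity. A
\emph{pattern} is a partition $\Omega=P_0\cup P_1\cup\dots\cup P_d$ with
$d\ge 1$ such that $P_1,\dots,P_d$ are non-empty and have pairwise
disjoint convex hulls. The set $P_0$ may be empty.
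\end{Definition}

For $i\ge 1$, the set $P_i$ specifies directions of accesses of the
$i$-th root, while $P_0$ specifies the directions of the Baker domains.
We fix a pattern for the rest of the paper.

\subsection{A Model for the Newton Map}

Set $\alpha:=1/n$, and for $t>0$ define the closed sector
\[
S(t):=\{t+\rho e^{i\vartheta}\colon \rho\ge 0,\ |\vartheta|\le\alpha\}\,.
\]
The sets $\omega S(1)$ with $\omega\in\Omega$ are pairwise disjoint, and
for $0<s<t$ we have
\begin{equation}
\label{EqSectors}
B_{(t-s)\sin\alpha}(z)\subset S(s)\quad\text{for all } z\in S(t)\,.
\end{equation}
The \emph{barrier} is the set
\[
\beta:=\{z\in\partial S(3/2)\colon |z|\ge 2\}\,.
\]
It consists of two half-lines, which run parallel to the two sides of
$S(2)$ and outside of $S(2)$.

For $1\le i\le d$, let $H_i$ be the convex hull of $P_i$ and choose a
point $\xi_i\in H_i$. Set $c:=\frac32e^{i\pi/n}$ and
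$c':=\frac74e^{i\pi/n}$. Let $D_i$ be the closed $\eta$-neighborhood of
$H_i$, and let $K$ and $K'$ be the closed disks of radius $\eta$ around
$c$ and $c'$. Here we choose $\eta\in(0,1/20)$ so small that the $D_i$
are pairwise disjoint, and that $K$ and $K'$ meet none of the segments
$\omega[0,2]$ with $\omega\in\Omega$. Finally, set
\[
\delta:=\frac{\eta\sin\alpha}{10}\,.
\]
Our model is defined on the closed set
\[
E:=\bigcup_{i=1}^d D_i\;\cup K\cup K'\;\cup
\bigcup_{\omega\in\Omega}\omega\bigl(S(2)\cup\beta\bigr)\;\cup
\bigcup_{\omega\in\Omega\sm P_0}\omega[1+\eta,2]\,.
\]

\begin{Definition}[Model map]
The \emph{model map} $M\colon E\to\C$ is given by
\[
M(z):=\begin{cases}
\xi_i & \text{on } D_i\,,\\
z/2 & \text{on } \omega S(2) \text{ for } \omega\in\Omega\sm P_0\,,\\
2z & \text{on } \omega S(2) \text{ for } \omega\in P_0\,,\\
c' & \text{on } K\,,\\
c & \text{on } K' \text{ and on } \omega\beta \text{ for all }
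\omega\in\Omega\,.
\end{cases}
\]
On the segment $\omega[1+\eta,2]$ with $\omega\in P_i$ and $i\ge 1$, it
is the affine map that sends the two endpoints to $\xi_i$ and $\omega$,
respectively.
\end{Definition}

Thus $M$ is continuous on $E$ and holomorphic in the interior of $E$,
its only fixed points are $\xi_1,\dots,\xi_d$, and
$|z-M(z)|\le 2(1+|z|)$. Set $p(z):=\prod_{i=1}^d(z-\xi_i)$. The quotient
$(z-M(z))/p(z)$ extends holomorphically to each $\xi_i$ with value
$1/p'(\xi_i)$, and it has no zeros on $E$. The set $E$ has finitely many
components, and each of them is either convex or consists of a convex
set $D_i$ to which disjoint sectors are attached by segments. All
components are therefore simply connected, and there is a function
$\psi_0$, continuous on $E$ and holomorphic in its interior, with
\begin{equation}
\label{EqModel}
M(z)=z-p(z)e^{\psi_0(z)}\qquad\text{and}\qquad
p'(\xi_i)e^{\psi_0(\xi_i)}=1\,.
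\end{equation}

\subsection{Approximating the Model}

A closed set $F\subset\C$ is an \emph{Arakelian set} if $\Cbar\sm F$ is
connected and locally connected at $\infty$. Arakelian's theorem
\cite{Ara,RR} states that every function that is continuous on such a
set $F$ and holomorphic in its interior is a uniform limit on $F$ of
entire functions.

The set $E$ is an Arakelian set, and so is
\[
E_r:=E\cup\ovl{B_r(0)}\qquad\text{for every } r\ge 3\,.
\]
Indeed, none of these sets has a bounded complementary component.
Moreover, outside of $\ovl{B_3(0)}$ the complement of $E$ consists of
regions between finitely many disjoint half-lines along which $|z|$
increases, so each of its points can be joined to $\infty$ within the
complement by a curve of increasing modulus. Adding finitely many points
to an Arakelian set clearly gives another Arakelian set.

We need a weighted form of Arakelian's theorem with interpolation, which
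follows from it by standard arguments. Write
\[
\|u\|_F:=\sup_{z\in F}\,(1+|z|)\,|u(z)|\,.
\]

\begin{Lemma}[Weighted approximation]
\label{LemApprox}
Let $F\neq\C$ be an Arakelian set, let $Z\subset F$ be finite, and let
$h$ be continuous on $F$ and holomorphic in its interior. Then for every
$\eps>0$, there is an entire function $u$ with $\|u-h\|_F<\eps$ and
$u=h$ on $Z$.
\end{Lemma}

\begin{proof}
Choose $a\in\C\sm F$ and consider the function on $F\cup\{a\}$ that
equals $(z-a)h(z)$ on $F$ and $0$ at $a$. Let $G$ be an entire function
that approximates it with error at most $\eps'$. Then
$u(z):=(G(z)-G(a))/(z-a)$ is entire, and
\[
\|u-h\|_F\le 2\eps'\sup_{z\in F}\frac{1+|z|}{|z-a|}\,.
\]
The supremum is finite, so this proves the lemma for $Z=\emptyset$.

For $x\in Z$, choose a rational function $h_x$ whose only pole is $a$,
which vanishes at $\infty$ and on $Z\sm\{x\}$, and which has
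$h_x(x)=1$. Then $\|h_x\|_F<\infty$. By the first part, we can
approximate the $h_x$ by entire functions $u_x$ with $\|u_x\|_F<\infty$
so closely that the matrix $(u_x(y))_{x,y\in Z}$ is invertible. Suitable
linear combinations $v_x$ of the $u_x$ then satisfy $v_x(x)=1$ and
vanish on $Z\sm\{x\}$. For entire $u$, the function
$u+\sum_{x\in Z}(h(x)-u(x))v_x$ agrees with $h$ on $Z$, and its distance
from $h$ is at most $\|u-h\|_F\,(1+\sum_x\|v_x\|_F)$. By the first part,
this can be made less than $\eps$.
\end{proof}

\begin{Definition}[Admissible function]
An entire function $\psi$ is \emph{admissible} if
$\|\psi-\psi_0\|_E<\delta/4$ and $\psi(\xi_i)=\psi_0(\xi_i)$ for all
$i$. We denote the set of admissible functions by $\A$, and for
$\psi\in\A$ we set
\[
N_\psi(z):=z-p(z)e^{\psi(z)}\,.
\]
\end{Definition}

By Lemma~\ref{LemApprox}, the set $\A$ is non-empty. Since
$|e^w-1|\le 2|w|$ for $|w|\le 1$, every $\psi\in\A$ satisfies
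\begin{equation}
\label{EqClose}
|N_\psi(z)-M(z)|=|z-M(z)|\,\bigl|e^{\psi(z)-\psi_0(z)}-1\bigr|<\delta
\quad\text{for all } z\in E\,.
\end{equation}
In particular, the entire function $N_\psi$ is non-constant and bounded
on $\beta$, hence transcendental.

\begin{Lemma}[Admissible functions give Newton maps]
\label{LemNewton}
For every $\psi\in\A$, the map $N_\psi$ is the Newton map of an entire
function $f$ without critical points whose roots are exactly
$\xi_1,\dots,\xi_d$. The immediate basin $U_i$ of $\xi_i$ contains
$D_i$. Moreover, $N_\psi$ maps $K\cup K'$ and all barriers $\omega\beta$
into $K\cup K'$.
\end{Lemma}

\begin{proof}
By \eqref{EqModel}, the function $e^{-\psi}/p$ has residue $1$ at each
$\xi_i$. Thus $(e^{-\psi}-p')/p$ is entire; let $q$ be a primitive and
set $f:=pe^q$. Then $f'=e^{q-\psi}$ has no zeros, and $f/f'=pe^\psi$.

By \eqref{EqClose}, we have $N_\psi(D_i)\subset B_\delta(\xi_i)$. Since
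$B_\eta(\xi_i)\subset D_i$ and $\delta<\eta$, the Schwarz lemma shows
that all orbits in $D_i$ converge to $\xi_i$, and $D_i$ is connected.
The last claim also follows from \eqref{EqClose} and $\delta<\eta$.
\end{proof}

Note that the orbit of a point on a barrier can thus converge neither to
a root nor to $\infty$.

\subsection{Curves to Infinity}

In the remainder of this section, fix $\psi\in\A$ and write $N:=N_\psi$.
Fix also $\omega\in P_i$ with $i\ge 1$. After conjugating by a rotation,
we may assume that $\omega=1$.

\begin{Lemma}[A curve that is homotopic to its image]
\label{LemCurve}
There is a curve $\gamma$ to $\infty$ in $U_i$ such that $N\circ\gamma$
is a curve to $\infty$ in the same access, and such that both curves
have a tail in $S(2)$.
\end{Lemma}

\begin{proof}
Set $x:=1+\eta/4$. We first construct an inverse branch of $N$ on
$S(x)$. For $w\in S(x)$ we have $2w\in S(2+\eta/2)$. Since
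$4\delta<(\eta/2)\sin\alpha$, the closed disk $\ovl{B_{4\delta}(2w)}$
lies in the interior of $S(2)$ by \eqref{EqSectors}. On the boundary of
this disk,
\[
|N(z)-z/2|<2\delta=|z/2-w|\,.
\]
By Rouch\'e's theorem, the equation $N(z)=w$ has exactly one solution
$g(w)$ in the disk. This solution is simple and depends continuously on
$w$, and \eqref{EqClose} gives $|g(w)-2w|<2\delta$. Hence
\[
g\colon S(x)\to S(2)\subset S(x)\,,\qquad N\circ g=\mathrm{id}\,,\qquad
|g(w)|\ge\tfrac32|w|\,.
\]

Let $\sigma\subset S(x)$ be the real segment from $x$ to $2x$, followed
by the straight segment from $2x$ to $g(x)$. We claim that
$N(\sigma)\subset D_i$. The part $[x,1+\eta]$ lies in $D_i$. The part
$[1+\eta,2]$ is mapped by $M$ into $H_i$, and thus by $N$ into $D_i$.
All remaining points of $\sigma$ lie in $S(2)$ and within distance
$2\delta$ of $[2,2x]$. Their images lie within distance $2\delta$ of
$[1,x]$, hence within distance $\eta/4+2\delta<\eta$ of the point
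$1\in H_i$. This proves the claim.

The curves $\sigma,\,g(\sigma),\,g^{\circ 2}(\sigma),\dots$ join up to a
curve $\Gamma$ that starts at $x\in D_i$, tends to $\infty$, and has a
tail in $S(2)$. Every point of $\Gamma$ is eventually mapped into $D_i$,
so $\Gamma\subset U_i$. Let $\gamma$ be the segment
$[\xi_i,x]\subset D_i$ followed by $\Gamma$. Then $N\circ\gamma$
consists of the image of $[\xi_i,x]$ and $\sigma$, which is a path in
$U_i$ from $\xi_i$ to $N(g(x))=x$, again followed by $\Gamma$. Since
$U_i$ is simply connected, the two paths from $\xi_i$ to $x$ are
homotopic in $U_i$, and hence so are $\gamma$ and $N\circ\gamma$.
\end{proof}

This does not yet make the access of $\gamma$ invariant: another
representative might leave $S(2)$ arbitrarily far out and visit points
where we know nothing about $N$. The barrier rules this out.

\begin{Lemma}[The access stays in the sector]
\label{LemConfined}
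The component $W$ of $U_i\sm\ovl{B_5(0)}$ that contains a tail of
$\gamma$ satisfies $W\subset S(2)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{LemCurve}, there is a point $z_0\in W\cap S(2)$ with
$N(z_0)\in S(2)\subset S(3/2)$. Suppose that $W\not\subset S(2)$. Then
there is a path $\lambda\subset W\cap S(2)$ from $z_0$ to a point
$z_1\in\partial S(2)$. The distance from $N(z_1)$ to the point
$z_1/2\in\partial S(1)$ is less than $\delta<\frac12\sin\alpha$, so
$N(z_1)\notin S(3/2)$ by \eqref{EqSectors}. Therefore $N(\lambda)$ meets
$\partial S(3/2)$. All points of $N(\lambda)$ have modulus greater than
$5/2-\delta>2$, so $N(\lambda)$ meets $\beta$. But
$N(\lambda)\subset U_i$, while $\beta$ is disjoint from $U_i$ by
Lemma~\ref{LemNewton}.
\end{proof}

\subsection{Every Pattern of Accesses Occurs}

We can now establish the first half of our main result.

\begin{Theorem}[Prescribed invariant accesses]
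\label{ThmAccesses}
Let $\psi\in\A$. For every $i\ge 1$ and every $\omega\in P_i$, the
immediate basin $U_i$ has an invariant access all of whose
representatives have a tail in $\omega S(2)$. In particular, different
$\omega$ give different accesses.
\end{Theorem}

\begin{proof}
As before, we assume that $\omega=1$. Let $\gamma'$ be any curve in the
access of $\gamma$, and let $h\colon[0,1]^2\to\Cbar$ be a homotopy of
curves to $\infty$ in $U_i$ with $h(0,\cdot)=\gamma$ and
$h(1,\cdot)=\gamma'$. By compactness, there is a $t_0<1$ such that
$|h(s,t)|>5$ for all $s$ and all $t\ge t_0$. The set
$h([0,1]\times[t_0,1))$ is a connected subset of $U_i\sm\ovl{B_5(0)}$
and contains a tail of $\gamma$. By Lemma~\ref{LemConfined}, it lies in
$S(2)$. In particular, $\gamma'$ has a tail in $S(2)$.

On $S(2)$ we have $|N(z)|>|z|/2-\delta$, so $N\circ h$ extends
continuously to $t=1$ with value $\infty$. It is thus a homotopy of
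curves to $\infty$ in $U_i$ between $N\circ\gamma$ and $N\circ\gamma'$.
By Lemma~\ref{LemCurve}, the curve $N\circ\gamma'$ belongs to the access
of $\gamma$.
\end{proof}

\section{Virtual Immediate Basins}
\label{SecVirtual}

A \emph{virtual immediate basin} is a domain that is maximal subject to
two conditions: all orbits in it tend to $\infty$, and it has a simply
connected absorbing set (see \cite{MS,RS}; we will only need the first
condition). A \emph{Baker domain} of a transcendental entire map is a
periodic Fatou component in which the iterates tend to $\infty$. So far,
we have no information about $N_\psi$ outside of $E$, and there might be
many such domains. We will show that for most $\psi\in\A$, only those
remain that were built into the model.

\subsection{The Prescribed Baker Domains}

\begin{Lemma}[One Baker domain for each direction]
\label{LemBaker}
Let $\psi\in\A$. For every $\omega\in P_0$, the sector $\omega S(2)$ is
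contained in an invariant Baker domain $V_\omega$ of $N_\psi$. These
domains are pairwise distinct.
\end{Lemma}

\begin{proof}
Write $N:=N_\psi$. By \eqref{EqSectors} and \eqref{EqClose}, the sector
$\omega S(2)$ is mapped into its own interior, and $|N(z)|>2|z|-\delta$
on it. This proves the first claim.

Suppose that $V_\omega=V_{\omega'}=:V$ with $\omega\neq\omega'$, and set
$z_m:=N^{\circ m}(3\omega)$ and $z'_m:=N^{\circ m}(3\omega')$. By
Lemma~\ref{LemNewton}, the domain $V$ is disjoint from $\omega\beta$ and
contained in $X:=\C\sm\{c,c'\}$. The hyperbolic distance in $V$ between
$z_m$ and $z'_m$ does not increase with $m$. On the other hand, every
path in $V$ from $z_m$ to $z'_m$ meets $\omega\,\partial S(3/2)$ and
avoids $\omega\beta$, so it meets the circle $\partial B_2(0)$. Its
hyperbolic length in $V$ is therefore at least the hyperbolic distance
in $X$ from $z_m$ to this circle. Since $z_m\to\infty$, this distance
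tends to infinity, a contradiction.
\end{proof}

\subsection{Redirecting Unbounded Orbits}

Let $Y$ be the vector space of entire functions $u$ that vanish at
$\xi_1,\dots,\xi_d$ and have $\|u\|_E<\infty$. With the increasing
sequence of norms $\|\cdot\|_{E_r}$ for $r=3,4,\dots$, it is a Fr\'echet
space. The set $\A$ is a non-empty open subset of a translate of $Y$,
and we give it the induced topology; hence $\A$ is a Baire space.
Convergence in $\A$ implies locally uniform convergence in $\C$, so
$N_\psi^{\circ m}(z)$ depends continuously on $\psi$ for fixed $m$ and
$z$.

\begin{Definition}[Stray point]
A point $z\in\C$ is a \emph{stray point} for $\psi\in\A$ if its orbit
under $N_\psi$ is unbounded and meets none of the sectors $\omega S(2)$
with $\omega\in P_0$.
\end{Definition}

\begin{Lemma}[Stray points can be sent to a root]
\label{LemRedirect}
If $z$ is a stray point for $\psi$, then every neighborhood of $\psi$ in
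$\A$ contains a function $\psi'$ such that the orbit of $z$ under
$N_{\psi'}$ lands on $\xi_1$.
\end{Lemma}

\begin{proof}
Choose $r\ge 3$ and $\eps>0$ such that the given neighborhood contains
$\psi+u$ for all $u\in Y$ with $\|u\|_{E_r}<\eps$. Write
$z_k:=N_\psi^{\circ k}(z)$. Whenever $z_k\in E$, we have
$|z_{k+1}|\le|z_k|/2+2$ by \eqref{EqClose}, because the orbit avoids the
sectors on which $M(z)=2z$. If the entire orbit was contained in $E_r$,
then we would have
\[
|z_{k+1}|\le\max\Bigl\{\,|z_k|/2+2\,,\ \max_{|w|\le r}|N_\psi(w)|\,\Bigr\}
\]
for all $k$, and the orbit would be bounded. Thus there is a least
$m\ge 0$ with $z_m\notin E_r$.

Since $z_m$ is not a root, there is an $a\in\C$ with
$p(z_m)e^{\psi(z_m)+a}=z_m-\xi_1$. We apply Lemma~\ref{LemApprox} to
\[
F:=E_r\cup\{z_m\}\,,\qquad Z:=\{\xi_1,\dots,\xi_d,z_0,\dots,z_m\}\,,
\]
and the function that equals $0$ on $E_r$ and $a$ at $z_m$. This gives a
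function $u\in Y$ with $\|u\|_{E_r}<\eps$ that vanishes at
$z_0,\dots,z_{m-1}$ and has $u(z_m)=a$. For $\psi':=\psi+u$, the orbit
of $z$ begins with $z_0,\dots,z_m,\xi_1$.
\end{proof}

\begin{Lemma}[Stray points are exceptional]
\label{LemGeneric}
For every $z\in\C$, the set of $\psi\in\A$ for which $z$ is a stray
point is nowhere dense.
\end{Lemma}

\begin{proof}
Let $O$ be the set of $\psi\in\A$ for which the orbit of $z$ meets
$B_\eta(\xi_1)$. This set is open, and for $\psi\in O$ the orbit of $z$
is bounded. If $z$ is a stray point for $\psi$, then $\psi\notin O$, but
$\psi\in\ovl O$ by Lemma~\ref{LemRedirect}. Hence $\psi$ lies on the
boundary of the open set $O$, which is nowhere dense.
\end{proof}

\subsection{Newton Maps without Further Baker Domains}

\begin{Theorem}[Every pattern occurs]
\label{ThmMain}
For every pattern $\Omega=P_0\cup P_1\cup\dots\cup P_d$, there is an
entire function $f$ without critical points and with exactly $d$ roots
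$\xi_1,\dots,\xi_d$ whose Newton map has the following properties:
\begin{enumerate}
\item
for every $i\ge 1$ and every $\omega\in P_i$, the immediate basin of
$\xi_i$ has an invariant access all of whose representatives have a tail
in $\omega S(2)$;
\item
there are exactly $|P_0|$ Baker domains, namely one invariant domain
$V_\omega\supset\omega S(2)$ for each $\omega\in P_0$;
\item
there is a dense set of points in $\C$ whose orbits either are bounded
or enter one of the $V_\omega$;
\item
there are no wandering domains.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Q\subset\C$ be countable and dense. By Lemma~\ref{LemGeneric} and
Baire's theorem, there is a $\psi\in\A$ that has no stray points in $Q$.
Let $f$ be the function from Lemma~\ref{LemNewton}, so that
$N_f=N_\psi$. Then (1) holds by Theorem~\ref{ThmAccesses}, the domains
$V_\omega$ exist and are distinct by Lemma~\ref{LemBaker}, and (3) holds
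by the choice of $\psi$.

By (3), every Fatou component either is eventually mapped into some
$V_\omega$ or contains a point with bounded orbit. A Baker domain must
be of the first kind, and since it is periodic, it equals $V_\omega$.
This proves (2).

A wandering domain would have to be of the second kind. But no point in
a wandering domain of an entire function has a bounded orbit, by a
recent theorem of Prochorov, Rempe and Waterman~\cite{PRW} and of Drach,
Pardo-Sim\'on and U\v{c}akar~\cite{DPU}. This proves (4).
\end{proof}

The conjecture of R\"uckert and Schleicher fails already for the
simplest patterns. Here we need only (1) and (3).

\begin{Corollary}[Accesses that enclose no other basin]
\label{CorConjecture}
For every $n\ge 2$, there is an entire function $f$ with exactly one
root such that the immediate basin of this root has $n$ distinct
invariant accesses, and $N_f$ has no virtual immediate basin.
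\end{Corollary}

\begin{proof}
Apply Theorem~\ref{ThmMain} with $d=1$, $P_1=\Omega$ and
$P_0=\emptyset$. By (3), points with bounded orbits are dense in $\C$,
so there is no domain in which all orbits tend to $\infty$.
\end{proof}

\remark
A function as in Corollary~\ref{CorConjecture} must have infinite order.
Otherwise it would have the form $pe^q$ with polynomials $p$ and $q$,
its Newton map would be rational, and the theorem of R\"uckert and
Schleicher would apply. Note also that our Newton maps have no poles.
Hence in that theorem, it does not suffice to impose the finiteness
condition on the preimages of $\infty$, that is, on the critical points
of $f$.

\end{document}
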